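# The character degrees of SL₂ over dyadic local rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak o$ be a compact discrete valuation ring with residue field of even order $q$, and let $e\le\infty$ be the valuation of $2$. We determine all irreducible character degrees of $\mathrm{SL}_2(\mathfrak o/\mathfrak p^r)$, with multiplicities, for every $q$, $e$ and $r$. It follows that two such rings with the same residue field give isomorphic complex group algebras exactly when $e=e'$ or $r\le 2\min(e,e')$. We also compute the representation zeta function of $\mathrm{SL}_2(\mathfrak o)$. In characteristic $2$ it has a double pole at $s=1$.

## 1. Introduction

Throughout, $\mathfrak o$ is a compact discrete valuation ring with maximal ideal $\mathfrak p=\pi\mathfrak o$, valuation $v$ and residue field $\mathbb F_q$, where $q$ is even. Put $\mathfrak o_r=\mathfrak o/\mathfrak p^r$ and $e=v(2)$. Thus $e=\infty$ for $\mathfrak o=\mathbb F_q[[\pi]]$.

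### Previous results

Suppose that $e<\infty$ and $\mathfrak o'=\mathbb F_q[[\pi]]$. Hassain and Singla [HS] proved that $\mathbb C[\mathrm{SL}_2(\mathfrak o_r)]\not\cong\mathbb C[\mathrm{SL}_2(\mathfrak o'_r)]$ for even $r\ge 2e+2$. Hassain [H] extended this to all $r\ge 2e+2$. Ronen [R] showed by computer that it also holds for $\mathfrak o=\mathbb Z_2$ and $r=3$. The algebras are isomorphic for $r\le e$, where the rings are isomorphic, and for $r=2$ by Stasinski [S2].

In odd residue characteristic, Jaikin-Zapirain [J] computed the representation zeta function
$$\zeta(s)=\sum_{\rho\in\operatorname{Irr}\mathrm{SL}_2(\mathfrak o)}(\dim\rho)^{-s}.$$
The case $\mathfrak o=\mathbb Z_2$ is covered by Nobs and Wolfart [NW]. Avni, Klopsch, Onn and Voll [AKOV] posed the challenge of finding such formulae in residue characteristic $2$. For $\mathbb F_q[[\pi]]$, Häsä and Stasinski [HäS] showed that the abscissa of convergence lies in $[1,5/2]$, and [HS] showed that it equals $1$.

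### New results

**Theorem A.** Let $\mathfrak o,\mathfrak o'$ have the same residue field $\mathbb F_q$, with $q$ even, and let $e,e'\in\{1,2,\dots,\infty\}$ be the valuations of $2$. Then
$$\mathbb C[\mathrm{SL}_2(\mathfrak o_r)]\cong\mathbb C[\mathrm{SL}_2(\mathfrak o'_r)]\iff e=e'\ \text{ or }\ r\le 2\min(e,e').$$

This lowers the bound of [H] to $2e+1$ and shows that the new bound is optimal. It also decides the question for any two rings of characteristic $0$.

Theorem A follows from a complete list of degrees. To state it, define
$$\nu_{2i}=(q-1)q^{i-1}\ \ (1\le i\le e),\qquad \nu_{2e+1}=q^e\ \ (e<\infty),$$
and $\nu_c=0$ for all other $c\ge1$. For $i\ge1$ put
$$\kappa(i,c)=\begin{cases}\frac12\nu_{2i}\nu_c,&c>2i,\\[2pt] \frac16(q-2)q^{i-1}\nu_{2i},&c=2i,\\[2pt] 0,&c<2i.\end{cases}$$

Fix $r\ge2$ and let $b=\min(e,\lfloor r/4\rfloor)$. Write $[\,\cdot\,]$ for the indicator of a condition, and set
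$$\begin{aligned}
x_0&=q^{r-1},& y_0&=2q^{r-1}-[r\le 2e+1]\,q^{\lfloor r/2\rfloor},\\
x_a&=q^{r-3a},& y_a&=(q+1)q^{r-2a-1}-[r\le 2e+2a]\,q^{\lceil r/2\rceil-1}\qquad(1\le a\le b),
\end{aligned}$$
and $x_{b+1}=y_{b+1}=0$. For $0\le a\le b$ let $k_a=\sum_{i>a}\kappa(i,r-a-i)$ and
$$\begin{aligned}
M_a(4)&=q^{-a}k_a,\\
M_a(2)&=q^{-a}(y_a-y_{a+1}-3k_a)-(x_a-x_{a+1}),\\
M_a(1)&=x_a-x_{a+1}-M_a(2)-M_a(4).
\end{aligned}$$

**Theorem B.** For $r\ge2$, the irreducible representations of $\mathrm{SL}_2(\mathfrak o_r)$ that do not factor through $\mathrm{SL}_2(\mathfrak o_{r-1})$ form the following disjoint families.

| Family | Degree | Number |
|---|---|---|
| each sign | $(q\pm1)q^{r-1}$ | $\frac12\big((q-1)(q\mp1)q^{r-2}-\nu_r\big)$ |
| each sign | $\frac12(q\pm1)q^{r-1}$ | $2\nu_r$ |
| $0\le a\le b$, $j\in\{1,2,4\}$ | $(q^2-1)q^{r-a-2}/j$ | $j^2q^{2a}M_a(j)$ |

For $r=1$ the degrees are classical: $1$, $q$, $q+1$ (occurring $q/2-1$ times) and $q-1$ (occurring $q/2$ times).

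**Theorem C.** Put $t=q^{-s}$, $z=2^{s+2}$, $D=\sum_c\nu_ct^c$ and $\Phi=\sum_{a=1}^e(qt)^{3a}$. Then
$$\begin{aligned}
\zeta(s)=1+t&+\frac{(q+1)^{-s}}2\Big(q-2+\frac{(q-1)^2t}{1-qt}+\frac{(z-1)D}t\Big)\\
&+\frac{(q-1)^{-s}}2\Big(q+\frac{(q^2-1)t}{1-qt}+\frac{(z-1)D}t\Big)\\
&+\frac{(q^2-1)^{-s}}{t^2}\Big((2-z)Z_0+(z-1)Z_1+(z-1)(z-2)Z_2\Big),
\end{aligned}$$
where
$$Z_0=\frac{qt^2+(1-t/q^2)\Phi}{1-qt},\qquad Z_1=\frac{2qt^2+(1+1/q)(1-t/q)\Phi}{1-qt}-\Omega,$$
$$Z_2=\sum_{i,c}\frac{q^i-1}{q-1}\,\kappa(i,c)\,t^{i+c},$$
$$\Omega=\sum_{r=2}^{2e+1}q^{\lfloor r/2\rfloor}t^r+(1-t/q)\sum_{a=1}^e\sum_{r=4a}^{2e+2a}q^{a+\lceil r/2\rceil-1}t^{r-a}.$$
For $e<\infty$ all these sums are finite. For $e=\infty$,
$$D=\frac{(q-1)t^2}{1-qt^2},\qquad \Phi=\frac{q^3t^3}{1-q^3t^3},\qquad \Omega=\frac{qt^2(1+t)+(1-t/q)(t+1/q)\Phi}{1-qt^2},$$
$$Z_2=\frac{(q-1)t^3\big(q-2+q(2q-1)t^2\big)}{6(1-qt^2)(1-q^2t^3)(1-q^3t^3)}.$$

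The pole at $s=1$ is simple if $e<\infty$ and double if $e=\infty$. The number $R_N$ of irreducible representations of $\mathrm{SL}_2(\mathfrak o)$ of degree at most $N$ satisfies
$$R_N\asymp N\min(e,\log N)\qquad(N\ge2),$$
with implied constants depending only on $q$.

### Method and credits

We count representations of $\mathrm{GL}_2(\mathfrak o_r)$ according to the order of their group of self-twists. On each of $b+1$ strata this order takes at most three values (§4), so three linear relations determine its distribution. Two relations come from a fixed-point formula (§3). The third comes from a variant of Brauer's permutation lemma (§5).

The Clifford theory in §3.1 is standard; compare [S1]. The unipotent conjugation in §3.2 is used in [HS, H]. Our strata are related to the odd depth of [HäS], and a characteristic $2$ form of equation (4.2) occurs in [HS, Theorem 5.18]. Lemma 3.2 is a case of multiplicity one for Whittaker models; compare [PS]. We prove all of these in the form needed. Beyond standard character theory, the only result used without proof is Onn's list of degrees for $\mathrm{GL}_2$, recalled in §2.2.

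## 2. Self-twists

Haar measure on $\mathfrak o$ has total mass $1$. A bar denotes reduction modulo $\mathfrak p$.

### 2.1. Quadratic characters

The conductor $c(\mu)$ of a nontrivial continuous character $\mu$ of $\mathfrak o^\times$ is the least $c\ge1$ with $\mu(1+\mathfrak p^c)=1$. Put $c(1)=0$. Let $Q$ be the group of characters of order at most $2$, and let $Q_c=\{\chi\in Q:c(\chi)\le c\}$.

For $c\ge1$, $|Q_c|$ is the number of square roots of $1$ in $\mathfrak o_c$, that is, the number of solutions of $x(x+2)=0$. If $c\le2e$, the solutions are the $x$ with $v(x)\ge c/2$. If $c>2e$, they are the $x\equiv0,-2 \pmod{\mathfrak p^{c-e}}$. Hence
$$|Q_c|=q^{\lfloor c/2\rfloor}\quad(c\le2e),\qquad |Q_c|=2q^e\quad(c>2e).$$
So $\nu_c$ is the number of elements of $Q$ of conductor $c$.

A *Klein group* is a subgroup $V\le Q$ of order $4$. Its nontrivial elements have conductors $c_1\le c_2=c_3$. The number $c_1$ is even, because the elements of even conductor form a subgroup of index at most $2$ in $Q$. Define
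$$w(V)=\tfrac12(c_1+c_2+c_3)=\tfrac12c_1+c_2 .$$
Counting ordered bases shows that there are $\kappa(i,c)$ Klein groups with $(c_1,c_2)=(2i,c)$. Therefore
$$k_a=\#\{V\text{ a Klein group}:\ V\cap Q_{2a}=1,\ w(V)=r-a\}.\tag{2.1}$$

### 2.2. Representations of GL₂

Let $G=\mathrm{GL}_2(\mathfrak o)$, $K^i=1+\pi^i\mathrm{Mat}_2(\mathfrak o)$ and $G_r=G/K^r$. Write $\mu\rho$ for the twist $(\mu\circ\det)\otimes\rho$. For $\rho\in\operatorname{Irr}G_r$ put
$$S(\rho)=\{\mu:\mu\rho\cong\rho\}.$$
Comparing central characters gives $S(\rho)\le Q_r$. Twisting $\rho$ does not change $S(\rho)$.

Fix $r\ge2$ and set
$$m=\lfloor r/2\rfloor,\qquad n=\lceil r/2\rceil,\qquad u=|\mathfrak o_r^\times|=(q-1)q^{r-1}.$$
Choose an additive character $\psi$ of $\mathfrak o$ with $\psi(\pi^{r-1}x)=(-1)^{\operatorname{Tr}\bar x}$, where $\operatorname{Tr}:\mathbb F_q\to\mathbb F_2$ is the trace. Write $\psi_B(1+X)=\psi(\operatorname{tr}BX)$.

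The characters of $K^{r-1}/K^r$ are the $\psi_B$, indexed by $\bar B\in\mathrm{Mat}_2(\mathbb F_q)$. Each $\rho\in\operatorname{Irr}G_r$ thus determines a conjugacy class of matrices $\bar B$. Twisting by a character $\mu$ of $\mathfrak o_r^\times$ adds a scalar $\ell_\mu$ to $\bar B$. The homomorphism $\mu\mapsto\ell_\mu$ is onto $\mathbb F_q$, and $\ell_\mu=0$ exactly when $c(\mu)<r$.

Call $\rho$ *primitive* if $\bar B$ is not scalar. The other representations form $q$ disjoint twists of $\operatorname{Irr}G_{r-1}$. A primitive $\rho$ has *nilpotent type* if $\operatorname{tr}\bar B=0$, so that $\bar B$ is a scalar plus a nonzero nilpotent matrix. Otherwise it has *semisimple type*.

If $\chi\in S(\rho)$, comparing determinants gives $\ell_\chi(\ell_\chi+\operatorname{tr}\bar B)=0$. Hence
$$\begin{aligned}
&S(\rho)\le Q_{r-1}&&\text{for nilpotent type},\\
&[S(\rho):S(\rho)\cap Q_{r-1}]\le2&&\text{for semisimple type}.
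\end{aligned}\tag{2.2}$$

By Onn [O, Theorem 1.4(3)], the primitive representations of $G_r$ consist of

- $uq^{r-1}$ representations of degree $(q^2-1)q^{r-2}$, and
- for each sign, $\frac12u(q-1)(q\mp1)q^{r-2}$ representations of degree $(q\pm1)q^{r-1}$.

Lemma 3.1 will show that the first family is exactly the nilpotent type.

**Lemma 2.1.** A character $\chi\in Q$ of conductor $r$ fixes exactly $u/2$ primitive representations of degree $(q+1)q^{r-1}$.

*Proof.* Induce the characters $(\mu_1,\mu_2)$ with $c(\mu_1/\mu_2)=r$ from the upper triangular subgroup of $G_r$. Its double cosets are represented by $1$, the Weyl element, and $\left(\begin{smallmatrix}1&0\\ \pi^i&1\end{smallmatrix}\right)$ for $0<i<r$. The last matrix centralizes $K^{r-1}/K^r$ and conjugates $\left(\begin{smallmatrix}1+\pi^ix&x\\0&1\end{smallmatrix}\right)$ to $\left(\begin{smallmatrix}1&x\\0&1+\pi^ix\end{smallmatrix}\right)$. It therefore intertwines no two of these characters.

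By Mackey's formula, the induced representations are irreducible and are classified by the unordered pair $\{\mu_1,\mu_2\}$. They are primitive, and there are $\frac12u^2(1-1/q)$ of them, so they exhaust this degree. Those fixed by $\chi$ correspond to the $u/2$ pairs $\{\mu,\chi\mu\}$. ∎

We also recall the Clifford theory of $\mathrm{SL}_2(\mathfrak o_r)\trianglelefteq G_r$. The restriction of $\rho$ has an endomorphism algebra of dimension $|S(\rho)|$. Its constituents have equal degrees and equal multiplicities. Two restrictions share a constituent exactly when the representations are twists of one another, and the twist class of $\rho$ has $u/|S(\rho)|$ elements. This gives the following lemma.

**Lemma 2.2.** Suppose that a twist-stable set consists of $uM$ representations of degree $\delta$, each with $|S(\rho)|=\sigma$ and with multiplicity-free restriction to $\mathrm{SL}_2(\mathfrak o_r)$. Then these restrictions have $\sigma^2M$ distinct constituents in total, each of degree $\delta/\sigma$. ∎

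Finally, $\psi_B$ is trivial on $K^{r-1}\cap\mathrm{SL}_2(\mathfrak o)$ exactly when $\bar B$ is scalar. So the representations in Theorem B are precisely the constituents of the primitive $\rho$.

## 3. Nilpotent type

### 3.1. Parametrization

Let $E=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and let $\mathcal R^0$ be the set of irreducible representations of $G_r$ lying over $\psi_E|_{K^{r-1}}$. The representations of nilpotent type form $q$ disjoint twists of $\mathcal R^0$.

The stabilizer $P$ of $\psi_E|_{K^{r-1}}$ is the preimage of $\mathbb F_q[E]^\times$ in $G$. It has index $q^2-1$ and normalizes
$$J=1+L,\qquad L=\begin{pmatrix}\mathfrak p^m&\mathfrak p^n\\ \mathfrak p^m&\mathfrak p^m\end{pmatrix}.$$

Let $B\equiv E\pmod{\mathfrak p}$. A product of two elements of $L$ has entries in $\mathfrak p^{r-1}$ and upper right entry in $\mathfrak p^r$. Hence $\psi_B$ is a character of $J$. It determines, and is determined by, the class of $B$ modulo $\left(\begin{smallmatrix}\mathfrak p^n&\mathfrak p^n\\ \mathfrak p^m&\mathfrak p^n\end{smallmatrix}\right)$. We obtain $q^{3n+m-4}=[J:K^{r-1}]$ characters, so these are all the irreducible characters of $J$ over $\psi_E|_{K^{r-1}}$.

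The pair $(-\det B,\operatorname{tr}B)\in(\mathfrak p/\mathfrak p^n)^2$ depends only on the $P$-orbit of $\psi_B$. We call it the *parameter* of the corresponding members of $\mathcal R^0$.

**Lemma 3.1.** Let $\alpha,\beta\in\mathfrak p$, $A=\left(\begin{smallmatrix}0&\alpha\\1&\beta\end{smallmatrix}\right)$ and $H=\mathfrak o[A]^\times J$. Induction to $G$ is a bijection from the extensions of $\psi_A$ to $H$ onto the members of $\mathcal R^0$ with parameter $(\alpha,\beta)$. There are $(q-1)q^{2m-1}$ of them, each of degree $(q^2-1)q^{r-2}$.

*Proof.* Let $e_1$ be the first standard basis vector. Passing to the basis $e_1,Be_1$ conjugates any $B\equiv E$ to its companion matrix by an element of $K^1$. So there is exactly one $P$-orbit for each of the $q^{2n-2}$ parameters.

We have $\mathfrak o[A]^\times\cap J=1+\pi^m\mathfrak o[A]$. Thus reduction modulo $\mathfrak p^m$ identifies $H/J$ with
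$$\mathfrak o_m[A]^\times=\{x(1+yA):x\in\mathfrak o_m^\times,\ y\in\mathfrak o_m\},$$
which has order $(q-1)q^{2m-1}$. Since $[P:J]=(q-1)q^{3m+n-3}$, we get $[P:H]=q^{r-2}$.

The group $H$ fixes $\psi_A$, so every orbit has at most $q^{r-2}$ elements. As $q^{2n-2}q^{r-2}=q^{3n+m-4}$, equality holds for every orbit. Hence $H$ is the stabilizer of $\psi_A$ in $P$.

The character $\psi_A$ extends to $H$, because $\mathfrak o[A]^\times$ is abelian and fixes it. Since $H/J$ is abelian, every irreducible character of $H$ over $\psi_A$ is an extension. Now apply the Clifford correspondence to $J\trianglelefteq P$ and to $K^{r-1}\trianglelefteq G$. ∎

**Lemma 3.2.** Representations of nilpotent type have multiplicity-free restriction to $\mathrm{SL}_2(\mathfrak o_r)$.

*Proof.* We may take $\rho\in\mathcal R^0$. The upper unitriangular subgroup of $G_r$ has $u$ characters that are nontrivial on its intersection with $K^{r-1}/K^r$. Diagonal matrices permute them transitively, and one of them occurs in $\rho$. Since $\dim\rho<2u$, each occurs exactly once. So the common multiplicity of the constituents of the restriction is $1$. ∎

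### 3.2. A fixed-point formula

Since $2m\ge r-1$, every character $\mu$ with $c(\mu)<r$ satisfies
$$\mu(1+x)=\psi(\lambda_\mu x)\qquad(x\in\mathfrak p^m)$$
for a unique $\lambda_\mu\in\mathfrak p/\mathfrak p^n$. The map $\mu\mapsto\lambda_\mu$ is a surjective homomorphism. With $\lambda=\lambda_\mu$, we have $\mu\psi_B=\psi_{B+\lambda}$ on $J$. So twisting by $\mu$ acts on parameters by
$$(\alpha,\beta)\longmapsto(\alpha-\lambda\beta-\lambda^2,\ \beta+2\lambda).\tag{3.1}$$

For $1\ne\chi\in Q_{r-1}$ of conductor $c$, we always choose a representative $\lambda\in\mathfrak p$ of $\lambda_\chi$ such that $\chi(1+x)=\psi(\lambda x)$ for all $x\in\mathfrak p^{\lceil c/2\rceil}$. This ideal contains both $\mathfrak p^m$ and $\mathfrak p^{c-1}$. Then $v(\lambda)=r-c$ and $2\lambda\in\mathfrak p^n$. Two such characters of conductor $c$ have the same residue $\overline{\lambda/\pi^{r-c}}$ exactly when their product has smaller conductor.

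**Proposition 3.3.** Let $\chi,c,\lambda$ be as above, let $\alpha,\beta\in\mathfrak p$, and put $Y=\mathfrak p^{\max(0,c-n)}$. The number of members of $\mathcal R^0$ with parameter $(\alpha,\beta)$ that are fixed by $\chi$ is zero unless $\lambda(\beta-\lambda)\in\mathfrak p^n$. In that case it equals
$$(q-1)q^{2m-1}\int_Y\chi\big(1+(\beta-\lambda)y-\alpha y^2\big)\,dy .$$
If this number is nonzero, then
$$\chi\big(1+(\beta-\lambda)y-\alpha y^2\big)=1\quad\text{for all }y\in Y.\tag{3.2}$$

*Proof.* The first statement follows from (3.1) and $2\lambda\in\mathfrak p^n$. Assume $\lambda(\beta-\lambda)\in\mathfrak p^n$ and put $h=\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)\in P$. Then
$$hAh^{-1}=A+\Delta,\qquad \Delta=\begin{pmatrix}\lambda&\lambda(\beta-\lambda)\\0&-\lambda\end{pmatrix}\equiv\lambda I\pmod{\mathfrak p^n}.$$
So $h$ carries $\psi_A$ to $\chi\psi_A$ and normalizes their common stabilizer $H$. Under Lemma 3.1, twisting by $\chi$ therefore sends an extension $\theta$ to the extension
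$$\theta'(g)=\chi(\det g)\,\theta(hgh^{-1}).$$

Let $\sigma$ be the automorphism of $H/J$ induced by $h$. Fix an extension $\theta_0$ and put $\varepsilon=\theta_0'/\theta_0$, a character of $H/J$. The extension $\theta_0\eta$ is fixed exactly when $\eta/(\eta\circ\sigma)=\varepsilon$. By duality of finite abelian groups, this equation has $|(H/J)^\sigma|$ solutions if $\varepsilon$ is trivial on $(H/J)^\sigma$, and none otherwise. In both cases the number of solutions is the sum of $\varepsilon$ over $(H/J)^\sigma$.

The element $x(1+yA)$ is fixed by $\sigma$ exactly when $\lambda y\in\mathfrak p^m$, that is, when $y\in Y$. Also $\varepsilon$ is trivial on scalars. Let $g=1+yA$ with $y\in Y$, and put $\delta=\det g=1+\beta y-\alpha y^2$. Then $g^{-1}hgh^{-1}=1+yg^{-1}\Delta\in J$, and
$$Ag^{-1}=(A-\alpha y)/\delta,\qquad \operatorname{tr}\Delta=0,\qquad \operatorname{tr}(A\Delta)=-\lambda^2 .$$
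Since $\lambda y\in\mathfrak p^m$, we obtain
$$\varepsilon(g)=\chi(\delta)\,\psi(-\lambda^2y/\delta)=\chi(\delta)\,\chi(1-\lambda y/\delta)=\chi(\delta-\lambda y).$$
This proves both the formula and (3.2). ∎

### 3.3. Strata and the first two relations

For $1\le d\le n$, let $\mathcal R_d^0\subseteq\mathcal R^0$ be the set of representations whose parameter satisfies $\alpha,\beta\in\mathfrak p^d$. Let $\mathcal R_d$ be the set of all their twists in $\operatorname{Irr}G_r$. Thus $\mathcal R_1$ consists of all representations of nilpotent type.

**Lemma 3.4.**

1. Suppose that $\chi\ne1$, of conductor $c$, fixes a member of $\mathcal R^0$ with parameter $(\alpha,\beta)$. Put $j=v(\beta-\lambda)$. If $j<\min(c,n)$, then $2j\ge c-1+v(\alpha)$, and consequently $v(\alpha)\le j$.
2. If $\rho\in\mathcal R_d$, then $Q_{\min(d,m)}\le S(\rho)\le Q_{r-d}$.

*Proof.* (1) We have $\mathfrak p^{c-1-j}\subseteq Y$. If $\alpha y^2\in\mathfrak p^c$ for all $y$ in this ideal, then (3.2) makes $\chi$ trivial on $1+\mathfrak p^{c-1}$, which is false. Hence $v(\alpha)+2(c-1-j)\le c-1$. The last assertion follows from $j\le c-1$.

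(2) We may take $\rho\in\mathcal R_d^0$. Then $\det H\subseteq(\mathfrak o^\times)^2(1+\mathfrak p^{\min(d,m)})$, which gives the first inclusion. Now let $1\ne\chi\in S(\rho)$; it lies in $Q_{r-1}$ by (2.2). If $c<d$, then $c\le n-1\le r-d$. If $c\ge d$, then (1) excludes $j<d$, so $r-c=v(\lambda)\ge d$. ∎

**Lemma 3.5.** Let $1\le d\le\min(m,2e)$. Then $|\mathcal R_d|=uq^{r-2d+\lceil d/2\rceil}$. A character $\chi\in Q$ of conductor $c$ with $d<c\le r-d$ fixes exactly $uq^{r-c-\lfloor d/2\rfloor}$ members of $\mathcal R_d$.

*Proof.* By (3.1) and $d\le2e$, twisting by $\mu$ preserves $\mathcal R_d^0$ if $c(\mu)<r$ and $\lambda_\mu\in\mathfrak p^{\lceil d/2\rceil}$. Every other twist is disjoint from $\mathcal R_d^0$. So $\mathcal R_d$ is the disjoint union of $q^{\lceil d/2\rceil}$ twists of $\mathcal R_d^0$. By Lemma 3.1, $|\mathcal R_d^0|=uq^{r-2d}$.

Since $c\le r-d$, we have $\lambda\in\mathfrak p^d$. Put $\gamma=\beta-\lambda$. The conditions $\beta\in\mathfrak p^d$ and $\lambda\gamma\in\mathfrak p^n$ together say that $\gamma\in\mathfrak p^f$, where $f=\max(d,c-m)$. By Proposition 3.3, the number of fixed members of $\mathcal R_d^0$ is
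$$(q-1)q^{2r-1}\int_Y\int_{\mathfrak p^f}\int_{\mathfrak p^d}\chi(1+\gamma y-\alpha y^2)\,d\alpha\,d\gamma\,dy .$$

The inner double integral is $q^{-f-d}$ if $y\mathfrak p^f+y^2\mathfrak p^d\subseteq\mathfrak p^c$, and is zero otherwise. The number $c-f=\min(c-d,m)$ is at least $(c-d)/2$ and at least $\max(0,c-n)$. So the contributing $y$ form exactly the ideal $\mathfrak p^{c-f}\subseteq Y$. The count is therefore $uq^{r-d-c}$. Multiply by $q^{\lceil d/2\rceil}$. ∎

Define
$$\mathcal P_0=\mathcal R_1,\qquad \mathcal P_a=\mathcal R_{2a}\quad(1\le a\le b),\qquad \mathcal P_{b+1}=\varnothing .$$

**Corollary 3.6.** For $0\le a\le b$,
$$|\mathcal P_a|=ux_a,\qquad \sum_{\rho\in\mathcal P_a}|S(\rho)|=uy_a .$$

*Proof.* The first equality is in Lemma 3.5. Let $d=\max(1,2a)$, so that $|Q_d|=q^a$. Counting pairs $(\rho,\chi)$ with Lemmas 3.4(2) and 3.5 gives
$$\frac1u\sum_{\rho\in\mathcal P_a}|S(\rho)|=q^ax_a+q^{r-a}\sum_{d<c\le r-d}\nu_cq^{-c}.$$
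For $l\ge d$, summing a geometric series gives
$$\sum_{d<c\le l}\nu_cq^{-c}=q^{-a-1}-[l\le2e]\,q^{-\lfloor l/2\rfloor-1}.$$
Taking $l=r-d$ yields $y_a$. ∎

## 4. The group of self-twists

**Proposition 4.1.** Let $\rho\in\mathcal P_a\setminus\mathcal P_{a+1}$. Then $Q_{2a}$ has index $1$, $2$ or $4$ in $S(\rho)$. Every Klein group $V\le S(\rho)$ with $V\cap Q_{2a}=1$ has $w(V)=r-a$.

*Proof.* Write $S=S(\rho)$. By Lemma 3.4, $Q_{2a}\le S$. If the index is at most $2$, there is nothing more to prove. This covers $a=e$, so assume $a<e$.

Let $d\le n$ be maximal with $\rho\in\mathcal R_d$. Then $a=\lfloor\min(d,m)/2\rfloor$ and $Q_{\min(d,m)}=Q_{2a}$. If $d=n$, Lemma 3.4 gives $S=Q_m=Q_{2a}$. So assume $d<n$. Then $d\in\{2a,2a+1\}$ and $d<2e$.

Twist $\rho$ so that it has a parameter with $\alpha,\beta\in\mathfrak p^d$. If $d$ is even, apply (3.1) with an element $\lambda\in\mathfrak p^{d/2}$ satisfying $\lambda^2\equiv\alpha\pmod{\mathfrak p^{d+1}}$. This keeps $\beta$ in $\mathfrak p^d$ and makes $v(\alpha)>d$. By maximality of $d$, one of the following two cases now holds.

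**Case 1: $v(\beta)=d<v(\alpha)$.** Let $\chi\in S\setminus Q_d$. Lemma 3.4(1) excludes $v(\beta-\lambda_\chi)\le d$. Hence $\lambda_\chi\equiv\beta\not\equiv0\pmod{\mathfrak p^{d+1}}$. The quotient of two such characters has $\lambda\equiv0\pmod{\mathfrak p^{d+1}}$, so it lies in $Q_d$. Thus $[S:Q_d]\le2$.

**Case 2: $v(\alpha)=d=2a+1\le v(\beta)$.** Let $\chi\in S\setminus Q_d$ have conductor $c$, and put $j=v(\beta-\lambda)$. By Lemma 3.4(2), $c+d\le r\le2n$. We claim that
$$2j\ge c+d-1.\tag{4.1}$$
If $j<\min(c,n)$, this is Lemma 3.4(1). Otherwise $2j\ge\min(2c,2n)\ge c+d$.

Suppose that $c$ is even. Write
$$\alpha=\pi^d\alpha_0,\qquad\lambda=\pi^{r-c}\lambda_0,\qquad\beta-\lambda=\pi^{(c+d-1)/2}\gamma_0,$$
where $\alpha_0,\lambda_0$ are units and $\gamma_0\in\mathfrak o$. Since $c+d$ is odd, we have $c+d+1\le2n$. So $y=\pi^{(c-d-1)/2}x$ lies in $Y$ for every $x\in\mathfrak o$. For these $y$, (3.2) becomes
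$$\operatorname{Tr}(\bar\lambda_0\bar\gamma_0\bar x+\bar\lambda_0\bar\alpha_0\bar x^2)=0\qquad(\bar x\in\mathbb F_q).$$
Squaring the first term does not change its trace. Nondegeneracy of the trace form now gives
$$\bar\lambda_0\bar\gamma_0^{\,2}=\bar\alpha_0.\tag{4.2}$$
In particular $\gamma_0$ is a unit, so (4.1) is an equality when $c$ is even.

Now let $V=\{1,\chi_1,\chi_2,\chi_3\}\le S$ meet $Q_d$ trivially, with conductors $c_1\le c_2=c_3$. Let $\lambda_i,j_i$ belong to $\chi_i$. Since $c_1$ is even,
$$j_1=(c_1+d-1)/2<n,\qquad j_2\ge j_1 .$$
Also $\lambda_3\equiv(\beta-\lambda_2)-(\beta-\lambda_1)\pmod{\mathfrak p^n}$. Hence $r-c_3\ge j_1$.

Suppose this inequality is strict. Then $\beta-\lambda_1\equiv\beta-\lambda_2\pmod{\mathfrak p^{j_1+1}}$. So $j_2=j_1$, and (4.1) forces $c_2=c_1$. The characters $\chi_1,\chi_2$ then have the same $\bar\gamma_0$, and by (4.2) the same $\bar\lambda_0$. This gives $c_3<c_2$, a contradiction. Therefore $r-c_3=j_1=c_1/2+a$, that is, $w(V)=r-a$.

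Finally, suppose $[S:Q_d]\ge8$. Choose $W\le S$ of order $8$ with $W\cap Q_d=1$. For $1\ne\chi\in W$, the three Klein subgroups containing $\chi$ cover each other nontrivial element once. Hence
$$6(r-a)=2c(\chi)+\sum_{\chi'\in W}c(\chi').$$
So all seven nontrivial elements have the same conductor $c$. It is even, and $3c/2=r-a$ gives $r-c=(c+d-1)/2$. We can thus write $\beta=\pi^{r-c}\beta_0$ with $\beta_0\in\mathfrak o$, and $\gamma_0=\beta_0-\lambda_0$. By (4.2), the seven distinct residues $\bar\lambda_0$ are roots of the cubic $X(\bar\beta_0-X)^2-\bar\alpha_0$. This is impossible. ∎

**Corollary 4.2.** Let $\rho\in\mathcal P_a\setminus\mathcal P_{a+1}$, and let $V\le S(\rho)$ be a Klein group with conductors $c_1\le c_2=c_3$. Then $w(V)\le r$. If $c_1+c_2>r$, then $V\cap Q_{2a}=1$ and $w(V)=r-a$.

*Proof.* If $V\cap Q_{2a}\ne1$, then $c_1\le2a$, while $c_2\le r-2a$ by Lemma 3.4(2). So $w(V)\le c_1+c_2\le r$. Otherwise apply Proposition 4.1. ∎

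## 5. Representations with prescribed self-twists

For $1\ne\chi\in Q$, let $\mathcal N(\chi)$ be the set of $(\tau,\delta)\in\mathfrak o^2$ such that $\chi\circ\det$ is trivial on $\mathfrak o[X]^\times$, where $X$ is the companion matrix with trace $\tau$ and determinant $\delta$. Membership depends only on $(\tau,\delta)$ modulo $\mathfrak p^{c(\chi)}$.

**Lemma 5.1.** Put $c=c(\chi)$. Every $(\tau,\delta)\in\mathcal N(\chi)$ has $v(\tau)\ge\lfloor c/2\rfloor$. The set $\mathcal N(\chi)$ has measure $q^{-c}$, divided equally among the $q$ values of $\bar\delta$.

*Proof.* We have $\det(1+yX)=1+\tau y+\delta y^2$. If $v(\tau)<\lfloor c/2\rfloor$, then $y^2\in\mathfrak p^c$ for all $y\in\mathfrak p^{c-1-v(\tau)}$. These $y$ would make $\chi$ trivial on $1+\mathfrak p^{c-1}$. This proves the first statement. In particular $\tau\in\mathfrak p$, since $c\ge2$.

Replacing $X$ by $X+x$ sends $(\tau,\delta)$ to $(\tau+2x,\delta+x\tau+x^2)$. This preserves measure and $\mathcal N(\chi)$, and adds $\bar x^2$ to $\bar\delta$. So all values of $\bar\delta$ carry the same measure.

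For $\tau,\delta\in\mathfrak p$, averaging $\chi\circ\det$ over $\mathfrak o[X]^\times=\{x(1+yX)\}$ shows that the indicator of $\mathcal N(\chi)$ is $\int_{\mathfrak o}\chi(1+\tau y+\delta y^2)\,dy$. For fixed $y$, the integral over $\tau,\delta\in\mathfrak p$ is $q^{-2}$ if $y\in\mathfrak p^{c-1}$, and is zero otherwise. So the part with $\bar\delta=0$ has measure $q^{-c-1}$. ∎

For a subgroup $V=\{1,\chi\}$ of order $2$, put $c_1=0$ and $c_2=w(V)=c(\chi)$.

**Proposition 5.2.**

1. Let $V\le Q$ have order $2$ or $4$, and let $r\ge w(V)$. Exactly $uq^{r-w(V)}$ primitive representations $\rho$ of $G_r$ satisfy $V\le S(\rho)$.
2. Every representation of semisimple type has $|S(\rho)|\le2$. For each sign, exactly $u\nu_r/2$ of those of degree $(q\pm1)q^{r-1}$ have $|S(\rho)|=2$.

*Proof.* Write $w=w(V)$ and $V=\langle\chi_1,\chi_2\rangle$ with $c(\chi_i)=c_i$. Thus $\chi_1=1$ if $|V|=2$. Let $F_r$ be the number of all $\rho\in\operatorname{Irr}G_r$ with $V\le S(\rho)$. In this proof $r$ varies.

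In Steps 1–3 we assume either that $|V|=2$, or that the following holds.

$(*)$ $F_{w-1}=0$, and every irreducible representation fixed by $V$ has multiplicity-free restriction to $\mathrm{SL}_2$.

Step 5 will verify $(*)$ for Klein groups. When $|V|=2$, the equality $F_{w-1}=0$ is clear.

**Step 1: a trace formula.** Let $r\ge c_2$. Consider the space $\mathcal W$ of functions $f$ on $G_r$ with
$$f(hgh^{-1})=\chi_2(\det h)f(g).$$
We compute the trace of multiplication by $\chi_1\circ\det$ on $\mathcal W$ in two bases.

If $\chi_i\in S(\rho)$, choose an invertible operator $T_i$ with $T_i\rho(g)T_i^{-1}=\chi_i(\det g)\rho(g)$. By the decomposition into matrix coefficients and Schur's lemma, the functions $f_\rho(g)=\operatorname{tr}(\rho(g)T_2)$, for $\rho$ fixed by $\chi_2$, form a basis of $\mathcal W$. Multiplication by $\chi_1\circ\det$ sends $\mathbb Cf_\rho$ to $\mathbb Cf_{\chi_1\rho}$.

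If $\rho$ is also fixed by $\chi_1$, then $T_1$ and $T_2$ commute. This is clear when $\chi_1=1$. Under $(*)$, both lie in the commutative algebra $\operatorname{End}_{\mathrm{SL}_2}(\rho)$. Hence
$$\chi_1(\det g)f_\rho(g)=\operatorname{tr}\big(T_1\rho(g)T_1^{-1}T_2\big)=f_\rho(g).$$
So the trace is $F_r$.

A second basis has one function supported on each conjugacy class whose centralizer lies in $\ker(\chi_2\circ\det)$. Call these classes *admissible*. Then
$$F_r=\sum_{[g]\text{ admissible}}\chi_1(\det g).$$

**Step 2: the admissible classes.** Scalar classes are not admissible. Fix representatives $\Sigma_i\subset\mathfrak o$ for $\mathfrak o/\mathfrak p^i$, with $\Sigma_0=\{0\}$. A nonscalar matrix over $\mathfrak o_r$ is uniquely $x+\pi^iX$, where $0\le i<r$, $x\in\Sigma_i$, and $X\in\mathrm{Mat}_2(\mathfrak o_{r-i})$ is nonscalar modulo $\mathfrak p$.

Such an $X$ is conjugate to a companion matrix. So the classes are parametrized by $i$, $x$ and $(\tau,\delta)=(\operatorname{tr}X,\det X)\in(\mathfrak o_{r-i})^2$. The centralizer is the preimage of $\mathfrak o_{r-i}[X]^\times$ in $G_r$. Thus an invertible class is admissible exactly when $r-i\ge c_2$ and $(\tau,\delta)\in\mathcal N(\chi_2)$.

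Extend $\chi_1$ by zero on nonunits. We obtain
$$F_r=\sum_{i=0}^{r-c_2}q^{2(r-i)}I_i,\qquad I_i=\sum_{x\in\Sigma_i}\int_{\mathcal N(\chi_2)}\chi_1(x^2+\pi^ix\tau+\pi^{2i}\delta)\,d\tau\,d\delta.\tag{5.1}$$
This also holds for $r<c_2$, when both sides vanish. The numbers $I_i$ do not depend on $r$.

**Step 3: evaluation.** For $i\ge c_1/2$ we have
$$I_i=(1-q^{-1})q^{i-c_2}.$$
If $i=0$, then $\chi_1=1$ and this is Lemma 5.1. If $i\ge1$, the argument of $\chi_1$ is a unit exactly when $x$ is. It is congruent to $x^2$ modulo $\mathfrak p^{c_1}$, because $v(\tau)\ge\lfloor c_2/2\rfloor\ge c_1/2$. So each of the $(q-1)q^{i-1}$ units $x\in\Sigma_i$ contributes $q^{-c_2}$.

The equality $F_{w-1}=0$ and (5.1) give $\sum_{i<c_1/2}q^{-2i}I_i=0$. Summing the remaining terms yields
$$F_r=q^{2r-w}-q^{r-1}\qquad(r\ge w-1).$$
For $r\ge w$, the number of primitive representations fixed by $V$ is therefore $F_r-qF_{r-1}=uq^{r-w}$. This proves (1) for $|V|=2$, and for $|V|=4$ subject to $(*)$.

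**Step 4: proof of (2).** Let $1\ne\chi\in Q$ have conductor $c<r$. By the case $|V|=2$, it fixes $uq^{r-c}$ primitive representations. By Lemma 3.5 with $d=1$, it already fixes that many of nilpotent type. So it fixes none of semisimple type, and (2.2) gives $|S(\rho)|\le2$.

A quadratic character of conductor $r$ fixes $u$ primitive representations. All have semisimple type, by (2.2). By Lemma 2.1, there are $u/2$ of each degree. This proves (2).

**Step 5: proof of $(*)$.** An irreducible representation of $G_r$ is a twist either of a representation of $G_1$ or of a primitive representation of some $G_l$ with $2\le l\le r$. Suppose it is fixed by a Klein group $V$. The first case is impossible, since $Q_1=1$. In the second, (2) forces nilpotent type. Lemma 3.2 then gives multiplicity-freeness, and Corollary 4.2 gives $w\le l\le r$. This proves $(*)$. ∎

We can now obtain the third relation.

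**Corollary 5.3.** Exactly $uq^{-a}k_a$ members of $\mathcal P_a\setminus\mathcal P_{a+1}$ have $[S(\rho):Q_{2a}]=4$.

*Proof.* Count the pairs $(\rho,V)$ where $\rho$ is primitive and $V\le S(\rho)$ is a Klein group with $V\cap Q_{2a}=1$ and $w(V)=r-a$. By (2.1) and Proposition 5.2(1), there are $uq^ak_a$ pairs.

In each pair, $\rho$ has nilpotent type by Proposition 5.2(2). Also $c_1+c_2=r-a+c_1/2>r$. Corollary 4.2, applied to the stratum containing $\rho$, shows that this stratum is $\mathcal P_a\setminus\mathcal P_{a+1}$. The index is then $4$ by Proposition 4.1.

Conversely, let $\rho$ lie in this stratum and have index $4$. Then $Q_{2a}$ has $|Q_{2a}|^2=q^{2a}$ complements in the elementary abelian group $S(\rho)$. By Proposition 4.1, each gives one of our pairs. Divide by $q^{2a}$. ∎

## 6. Proofs of the theorems

**Proof of Theorem B.** A representation of semisimple type has $|S(\rho)|\le2$, so its restriction is multiplicity-free. Onn's list, Proposition 5.2(2) and Lemma 2.2 give the first two rows.

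Let $un_j$ be the number of $\rho\in\mathcal P_a\setminus\mathcal P_{a+1}$ with $|S(\rho)|=jq^a$. By Proposition 4.1, only $j=1,2,4$ occur. Corollaries 3.6 and 5.3 give
$$\begin{aligned}
n_1+n_2+n_4&=x_a-x_{a+1},\\
q^a(n_1+2n_2+4n_4)&=y_a-y_{a+1},\\
n_4&=q^{-a}k_a .
\end{aligned}\tag{6.1}$$
Hence $n_j=M_a(j)$. Lemmas 3.2 and 2.2 give the last row. ∎

**Proof of Theorem A.** Two complex group algebras of finite groups are isomorphic exactly when the groups have the same character degrees with multiplicities. By Theorem B, these depend only on $(q,e,r)$. This settles the case $e=e'$.

For $r\le2e$, the table in Theorem B does not involve $e$. Indeed, $b=\lfloor r/4\rfloor$, all the indicators equal $1$, and only the $\nu_c$ with $c\le r$ occur. The same applies at all lower levels. This proves the isomorphism for $r\le2\min(e,e')$.

Now let $e<e'$ and $r\ge2e+1$. Consider the degree $\delta=\frac12(q-1)q^{2e}$. It is not divisible by the odd number $q+1$. So in the table for $\mathrm{SL}_2(\mathfrak o_l)$ or $\mathrm{SL}_2(\mathfrak o'_l)$ it can occur only as $(q-1)q^{l-1}$ or $\frac12(q-1)q^{l-1}$.

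The levels $l\le2e$ contribute equally for the two rings. The levels $l\ge2e+2$ contribute nothing. The level $l=2e+1$ contributes $2\nu_{2e+1}$, which is $2q^e$ for $\mathfrak o$ and $0$ for $\mathfrak o'$. So the multiplicities of $\delta$ differ. ∎

**Proof of Theorem C.** We begin with the growth estimate. By (6.1), the pair $(r,a)$ in the last row of Theorem B gives between $q^{2a}(x_a-x_{a+1})$ and $16q^{2a}(x_a-x_{a+1})$ representations. Thus it gives $\asymp q^{r-a}$ representations, each of degree $\asymp q^{r-a}$. For each $l\ge2$ there are $1+\min(e,\lfloor l/3\rfloor)$ pairs with $r-a=l$. The other rows give $O(q^r)$ representations of degree $\asymp q^r$. Summing gives $R_N\asymp N\min(e,\log N)$. In particular, $\zeta(s)$ converges for $\operatorname{Re}s>1$ and diverges at $s=1$.

Level $1$ and the first two rows of the table sum to the first two lines of the formula for $\zeta$. The pair $(r,a)$ contributes
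$$(q^2-1)^{-s}\,t^{r-a-2}q^{2a}\,(n_1+zn_2+z^2n_4),$$
and
$$n_1+zn_2+z^2n_4=(2-z)(n_1+n_2+n_4)+(z-1)(n_1+2n_2+4n_4)+(z-1)(z-2)n_4 .$$
Insert (6.1) and sum by parts in $a$. This gives the third line, with
$$Z_0=\sum_{r\ge2}t^rx_0+(1-t/q^2)\sum_{a=1}^e\sum_{r\ge4a}q^{2a}t^{r-a}x_a,$$
$$Z_1=\sum_{r\ge2}t^ry_0+(1-t/q)\sum_{a=1}^e\sum_{r\ge4a}q^{a}t^{r-a}y_a,\qquad Z_2=\sum_{r\ge2}\sum_{a=0}^{b}q^at^{r-a}k_a .$$
Summing geometric series gives the stated $Z_0$ and $Z_1$.

By (2.1), a Klein group with $(c_1,c_2)=(2i,c)$ contributes $q^at^{i+c}$ to $Z_2$ for each $0\le a<i$. The condition $a\le b$ is automatic, because $a<i\le e$ and $r=i+c+a>4a$. This gives the stated $Z_2$.

For $e=\infty$, the series $D$, $\Phi$ and $\Omega$ are sums of geometric series, and
$$Z_2=\Big(\frac{q-2}{6q}+\frac{(q-1)t^2}{2(1-qt^2)}\Big)\sum_{i\ge1}(q^i-1)q^{2i-1}t^{3i}.$$
These give the closed forms.

For $e<\infty$, the formula has at most a simple pole at $s=1$, and divergence shows that it has one. For $e=\infty$, a double pole can come only from the terms containing $\Phi/(1-qt)$. At $s=1$ we have $t=q^{-1}$ and $z=8$, so their total coefficient in the last bracket is
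$$-6(1-q^{-3})+7(1+q^{-1})(1-q^{-2})=(1-q^{-1})(1+8q^{-1}+q^{-2})>0 .$$
The pole is therefore double. ∎

**A numerical check.** For $q=2$, Theorem B gives the following numbers of irreducible characters of $\mathrm{SL}_2(\mathfrak o_r)$. All twelve values agree with the class numbers computed by machine in [R].

| $r$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $\mathfrak o=\mathbb Z_2$ | 30 | 76 | 168 | 352 | 720 | 1456 |
| $\mathfrak o=\mathbb F_2[[\pi]]$ | 24 | 58 | 132 | 292 | 624 | 1336 |
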